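\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{condition}{Condition}
\newtheorem*{msm}{Assumption $\Lambda$}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\textup{T}}
\newcommand{\Ct}{\textup{C}}
\newcommand{\ATE}{\textup{ATE}}
\newcommand{\ATT}{\textup{ATT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pto}{\xrightarrow{p}}

\title{\Large\textbf{A Short Proof of Sharpness for Quantile Balancing\\ via Conditional Expectation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantile balancing is a sensitivity analysis for inverse propensity weighting due to Dorn and Guo. Their main theorem says that its bounds converge to the partially identified set when conditional quantiles are estimated consistently, and remain valid when they are not. The difficult step is to adjust the worst-case weights so that they satisfy the sample balancing constraints exactly. This paper shows that one conditional expectation makes the adjustment, and that the trace of a projection controls its size. The resulting proof is self-contained and treats linear and cross-fitted quantile estimates together. It needs no outcome density, no second moments, and no regularity condition on the fitted values.
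\end{abstract}

\noindent{\it Keywords:} marginal sensitivity model, partial identification, asymmetric Laplace distribution

\section{Introduction}

Inverse propensity weighting (IPW) corrects for measured differences between treated and control samples, but not for unmeasured ones. A sensitivity analysis reports how far the estimate could move if the unmeasured differences had a given strength. For the marginal sensitivity model of Tan \cite{tan06}, Dorn and Guo \cite{dg} (hereafter DG) refined the method of Zhao, Small, and Bhattacharya \cite{zsb} by requiring the weights to balance an estimated conditional quantile of the outcome. Their main result, Theorem 3 of \cite{dg}, gives two guarantees:
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item \emph{Sharpness}. With consistent quantile estimates, the bounds converge to the endpoints of the partially identified set, which DG characterize in their Theorems 1 and 2.
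\item \emph{Robustness}. With inconsistent quantile estimates, the bounds can only be too wide in the limit.
\end{enumerate}

The original proof has two branches. For linear quantile estimates, it combines a generalized Neyman--Pearson lemma, consistency of convex M-estimators, and a Glivenko--Cantelli argument. For cross-fitted estimates, it recursively discards outlying fitted values, stops at a data-dependent stage, and analyzes a three-parameter perturbation of the remaining weights. Later work simplified the population formulas and studied other estimators \cite{dgk,tan22}, but we know of no other proof of this theorem.

Our contribution is a much shorter proof, with the following features:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item One elementary fact about cubes, Proposition \ref{prop:balance}, replaces both branches. Its proof is an integration along lines followed by a trace computation.
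\item The only limit theorem used is the ordinary law of large numbers. There is no strong duality, uniform convergence, or analysis of an optimizer.
\item Fewer assumptions are needed. In particular, discrete outcomes are covered. DG conjectured that a modified procedure would be sharp for such outcomes, and it turns out that no modification is required.
\end{enumerate}
We also prove the identification theorems on which the result rests, so no lemma of DG is assumed. We do not revisit their separate results on bootstrap inference and augmented IPW.

\subsection{Setting and background}

The data $(X_i,Y_i,Z_i)$, $i\le n$, are independent draws from a law $P$. Here $X$ holds the covariates, $Z\in\{0,1\}$ is the treatment, and $Y=Y(Z)$ is one of two real potential outcomes. The estimands are
\[
\psi_\T=\E[Y(1)],\qquad \psi_\Ct=\E[Y(0)],\qquad \psi_\ATE=\psi_\T-\psi_\Ct,\qquad
\psi_\ATT=\E[Y(1)-Y(0)\mid Z=1]=\frac{\E[Y]-\psi_\Ct}{\E[Z]}.
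\]
We assume that $\E|Y|<\infty$ and that the nominal propensity score $e(X)=P(Z=1\mid X)$ lies in $(0,1)$. Define
\[
A_1=\frac{Z}{e(X)},\qquad A_0=\frac{1-Z}{1-e(X)},\qquad W_z=A_z-\one\{Z=z\}.
\]
We write $Q_t(x,z)=\inf\{y:P(Y\le y\mid X=x,Z=z)\ge t\}$ for conditional quantiles and $\E_n$ for sample averages.

\section{The marginal sensitivity model}

Fix $\Lambda\ge1$. The model limits the effect of an unobserved variable on the odds of treatment.

\begin{msm}\textup{\textbf{(Marginal sensitivity model)}}\\
For some random vector $U$, the pair $(Y(0),Y(1))$ is independent of $Z$ given $(X,U)$, and the true propensity score $\bar E=P(Z=1\mid X,U)$ almost surely satisfies
\begin{equation}\label{odds}
\Lambda^{-1}\le\frac{\bar E/(1-\bar E)}{e(X)/(1-e(X))}\le\Lambda .
\end{equation}
\end{msm}

A law for $(X,Y(0),Y(1),Z,U)$ is \emph{compatible} if it satisfies this assumption and gives $(X,Y,Z)$ the law $P$. The \emph{partially identified set} of an estimand is its range over compatible laws. Let $\mathcal E_\infty(\Lambda)$ be the set of all random variables $\bar E$ obeying (\ref{odds}).

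It helps to write the odds constraint linearly. Put
\[
\tau=\frac{\Lambda}{\Lambda+1},\qquad c=\Lambda-\Lambda^{-1},\qquad I=[\tau-1,\tau],\qquad \rho(u)=\max_{t\in I}\,tu .
\]
Thus $\rho$ is the check function of quantile regression, and it is $1$-Lipschitz. Since $1+cI=[\Lambda^{-1},\Lambda]$, the weights allowed by (\ref{odds}) are exactly
\begin{equation}\label{param}
Z/\bar E=A_1+cW_1\eta,\qquad \eta\in I .
\end{equation}
Likewise $(1-Z)/(1-\bar E)$ ranges over $A_0+cW_0\eta$, and $(1-Z)\bar E/(1-\bar E)$ ranges over $W_0+cW_0\eta$.

The true inverse propensity weights are within a factor $\Lambda$ of $A_z$. Hence $Y(z)$ is integrable under a compatible law if and only if $\E[A_z|Y|]<\infty$, which we assume whenever we speak of its mean.

\section{Partial identification results}

Write $q_z^+=Q_\tau(X,z)$ and $q_z^-=Q_{1-\tau}(X,z)$, and set
\[
\mu_z=\E[A_zY],\qquad D_z^\pm=\E\big[W_z\,\rho\big(\pm(Y-q_z^\pm)\big)\big],\qquad
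\psi_\T^\pm=\mu_1\pm cD_1^\pm,\qquad \psi_\Ct^\pm=\mu_0\pm cD_0^\pm .
\]
The next statement contains Theorems 1 and 2 and Corollary 2 of DG.

\begin{theorem}\label{thm:id}\textup{\textbf{(Partially identified sets)}}
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item The maximum of $\E[YZ/\bar E]$ over $\bar E\in\mathcal E_\infty(\Lambda)$ subject to $\E[q_1^+Z/\bar E]=\E[q_1^+]$ is $\psi_\T^+$. The minimum, with $q_1^-$ in place of $q_1^+$, is $\psi_\T^-$. Exchanging the treatment labels gives $\psi_\Ct^\pm$.
\item The partially identified set of $(\psi_\T,\psi_\Ct)$ is $[\psi_\T^-,\psi_\T^+]\times[\psi_\Ct^-,\psi_\Ct^+]$. Consequently, those of $\psi_\ATE$ and $\psi_\ATT$ are the closed intervals with endpoints $\psi_\ATE^\pm=\psi_\T^\pm-\psi_\Ct^\mp$ and $\psi_\ATT^\pm=(\E[Y]-\psi_\Ct^\mp)/\E[Z]$.
\end{enumerate}
\end{theorem}

The check-function form of these endpoints is due to Tan \cite{tan22}, following Dorn, Guo, and Kallus \cite{dgk}. Our proof of the bound is DG's sign-matching argument. Our proof of attainment rewrites their confounder in terms of ranks, which removes the need to handle ties. Related constructions appear in \cite{mp,fmf}, and more general identification results in \cite{mpr}. The new idea of this paper concerns the sample problem, to which we now turn.

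\section{Sensitivity analysis}

\subsection{The quantile balancing bounds}

Let $\hat e$ and $\hat q_z^\pm$ be estimates of $e$ and $q_z^\pm$, and define $\hat A_z,\hat W_z$ using $\hat e$ in place of $e$. Let $\mathcal E_n(\Lambda)$ consist of the vectors $\bar e\in(0,1)^n$ whose odds are within a factor $\Lambda$ of the odds of $\hat e(X_i)$ in each coordinate. DG's upper bound for $\psi_\T$ is
\[
\hat\psi_\T^+=\max_{\bar e\in\mathcal E_n(\Lambda)}\frac{\E_n[YZ/\bar e]}{\E_n[Z/\bar e]}
\quad\text{subject to}\quad \E_n[Z/\bar e]=\E_n[Z/\hat e],\quad \E_n[\hat q_1^+Z/\bar e]=\E_n[\hat q_1^+Z/\hat e].
\]
The lower bound minimizes instead and uses $\hat q_1^-$. Exchanging labels gives $\hat\psi_\Ct^\pm$, and $\hat\psi_\ATE^\pm=\hat\psi_\T^\pm-\hat\psi_\Ct^\mp$. For the ATT, one solves the control problems with weights $(1-Z)\bar e/(1-\bar e)$ and subtracts the results from the treated sample mean.

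In each problem, the first constraint fixes the denominator. So, defining
\begin{equation}\label{lp}
\hat D_z^\pm=\max\Big\{\pm\E_n[\hat W_z\eta Y]\;:\;\eta\in I^n,\ \ \E_n[\hat W_z\eta]=\E_n[\hat W_z\eta\,\hat q_z^\pm]=0\Big\},
\end{equation}
the substitution (\ref{param}) and its two analogues give
\begin{equation}\label{forms}
\hat\psi_\T^\pm=\frac{\E_n[\hat A_1Y]\pm c\hat D_1^\pm}{\E_n[\hat A_1]},\qquad
\hat\psi_\Ct^\pm=\frac{\E_n[\hat A_0Y]\pm c\hat D_0^\pm}{\E_n[\hat A_0]},\qquad
\hat\psi_\ATT^\pm=\frac{\E_n[ZY]}{\E_n[Z]}-\frac{\E_n[\hat W_0Y]\mp c\hat D_0^\mp}{\E_n[\hat W_0]} .
\end{equation}

\subsection{Theoretical properties}

We use two conditions, one for each estimated function.

\begin{condition}\label{cond:ipw}\textup{\textbf{(Propensity estimates)}}\\
For some $\varepsilon>0$, $e(X)\in[\varepsilon,1-\varepsilon]$ almost surely. The estimate $\hat e$ is computed from $(X_i,Z_i)_{i\le n}$, and $\max_{i\le n}|\hat e(X_i)-e(X_i)|\pto0$.
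\end{condition}

\begin{condition}\label{cond:q}\textup{\textbf{(Quantile estimates)}}\\
Each estimate $\hat q=\hat q_z^\pm$ has one of two forms.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Linear: $\hat q_i=\hat\beta^\top h(X_i)$, where $h$ is a nonrandom map into $\R^p$, $p=o(n)$, and $\hat\beta$ is any statistic.
\item Cross-fitted: the sample is split, independently of the data, into $K=o(n)$ folds $\F_1,\dots,\F_K$. For $i\in\F_k$, $\hat q_i=\hat q_{-k}(X_i)$, where $\hat q_{-k}$ is fitted on the other folds by any, possibly randomized, method.
\end{enumerate}
\end{condition}

Some such restriction is necessary, because the interpolating choice $\hat q_i=Y_i$ makes (\ref{lp}) zero.

Call an estimate $\hat q$ of $q$ \emph{consistent} if $\E_n|\hat q-q|\pto0$. This covers both meanings of the word in DG, where $p$ and $K$ are fixed. In the linear case, they assume $q=\beta_0^\top h(X)$, $\hat\beta\pto\beta_0$ and $\E\|h(X)\|^2<\infty$, so $\E_n|\hat q-q|\le\|\hat\beta-\beta_0\|\,\E_n\|h(X)\|\pto0$. In the cross-fitted case, they assume $\|\hat q_{-k}-q\|_{L^2(P)}\pto0$, and Markov's inequality applies in each fold given the others.

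\begin{theorem}\label{thm:main}\textup{\textbf{(Sharpness and robustness)}}\\
Suppose $\E|Y|<\infty$ and Conditions \ref{cond:ipw} and \ref{cond:q} hold. For each of $\psi_\T,\psi_\Ct,\psi_\ATE,\psi_\ATT$, the quantile balancing bounds $\hat\psi^\pm$ and the endpoints $\psi^\pm$ of the partially identified set satisfy the following.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item With consistent quantile estimates, $\hat\psi^-\pto\psi^-$ and $\hat\psi^+\pto\psi^+$.
\item With or without consistency, $\hat\psi^-\le\psi^-+o_P(1)$ and $\hat\psi^+\ge\psi^+-o_P(1)$.
\end{enumerate}
\end{theorem}

This is Theorem 3 of DG under weaker hypotheses. We have dropped their density assumption (their Condition 2), their growth and spacing assumption on the fitted values (their Condition N), and the finite variances of $Y$ and $h(X)$. The numbers of features and folds may also grow.

\subsection{Exact balance via conditioning}

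To see where the difficulty lies, drop the indices from $\hat D_1^+$. The constraints in (\ref{lp}) immediately give $\hat D\le\E_n[\hat W\rho(Y-\hat q)]$. The right side is a plug-in estimate of the kind used in \cite{dgk,tan22}, which is conservative because the true quantile minimizes expected check loss. That does not make the smaller quantity $\hat D$ conservative.

For a lower bound on $\hat D$, we want a good feasible point. The population optimizer $\xi$ equals $\tau$ above the true quantile and $\tau-1$ below it, so in a sample it is a random vertex of the cube $I^n$. It satisfies the constraints only on average. Like DG, we move it to a feasible point, one fold at a time. The obstacle is that an orthogonal projection onto the constraints can leave the cube, especially when a few fitted values dominate the rest. The following result holds however the fitted values are arranged.

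\begin{proposition}\label{prop:balance}\textup{\textbf{(The cost of exact balance)}}\\
Let $\xi_1,\dots,\xi_m$ be independent, each equal to $\tau$ with probability $1-\tau$ and to $\tau-1$ with probability $\tau$. For every linear subspace $V\subseteq\R^m$ of dimension at most $d$, where $d\ge1$,
\[
\E\Big[\min_{\eta\in I^m\cap V^\perp}\|\xi-\eta\|_1\Big]\le\sqrt{2dm}.
\]
\end{proposition}

The proof gives a formula for the adjusted point. Divide independent standard exponential variables by the $\xi_i$ to obtain a vector $L$, let $\Pi$ be the orthogonal projection onto $V^\perp$, and take
\[
\eta=\E[\,\xi\mid\Pi L\,].
\]
This point lies in the cube because it is an average of vertices. It is orthogonal to $V$ because $-\xi$ is the gradient of the log density of $L$, and a derivative integrates to zero along each direction that the conditioning leaves free. The vector $L$ is auxiliary, so nothing is being assumed about the law of $Y$.

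The ingredients are classical. The coordinates of $L$ have the asymmetric Laplace law familiar from quantile regression \cite{ym}. Conditioning a score on a linear image is the basic step in proofs of Fisher information inequalities \cite{stam,blachman,vb}. The identity (\ref{trace}) below is a relative of the fact that, under a log-concave density on $\R^d$, the log density falls short of its maximum by at most $d$ on average \cite{bm}. The closest geometric work we know is that of Malykhin \cite{mal}, who uses sections of the cube to bound from below the $\ell^1$ distance between a random vector and a subspace. We have not seen the construction above used to obtain exact balance.

\section{Conclusion}

Quantile balancing is robust because $d$ linear constraints, chosen without seeing the outcomes they act on, can be met by changing the worst-case weights by $O(\sqrt{d/n})$ on average. Once this is known, sharpness follows from a one-line upper bound. Proposition \ref{prop:balance} makes no reference to quantile estimates, so it may apply to other programs with bounded weights and balancing constraints. It would also be useful to have a bootstrap version, in which repeated observations make the coordinates of $\xi$ dependent.

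\appendix
\section{Appendix: proofs}

After fixing notation, we prove Proposition \ref{prop:balance} and then the two theorems.

We may realize the data as $Y=Q_R(X,Z)$, with $R$ uniform on $(0,1)$ and independent of $(X,Z)$. The proofs use only this representation and the monotonicity of $t\mapsto Q_t$. Both survive the replacement of $(Y,Q_t)$ by $(-Y,-Q_{1-t})$, which exchanges upper and lower bounds. The treatment labels can be exchanged as well. Calculations for $z=1$ and the sign $+$ therefore cover all four cases, and $A,W,q,\mu,D$ and their estimates refer to this case when written without indices.

Let $s(t)=\tau-\one\{t\le\tau\}$ and $\xi=s(R)$. Then $\xi$ has the law in Proposition \ref{prop:balance}, has mean zero, and is independent of $(X,Z)$. By monotonicity, $\xi(Y-q)=\rho(Y-q)$ when $Z=1$. Hence
\begin{equation}\label{oracle}
\E[W\xi q]=0,\qquad \E[W\xi Y]=\E[W\xi(Y-q)]=D .
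\end{equation}
These expectations are finite. Indeed, $|Q_t(X,1)|\ge|q|$ either for all $t>\tau$ or for all $t<\tau$, so $(1-\tau)|q|\le\E[|Y|\mid X,Z=1]$ and $\E[A|q|]<\infty$.

\subsection{Proof of Proposition \ref{prop:balance}}

\begin{proof}
Let $T_1,\dots,T_m$ be independent standard exponential variables, independent of $\xi$, and set $L_i=T_i/\xi_i$. Each $L_i$ has density $\tau(1-\tau)\exp(-\rho(u))\le\frac14$, and $\xi_i=\rho'(L_i)$. The joint density $f$ of $L$ is thus Lipschitz, vanishes at infinity, and satisfies $\nabla f(L)=-\xi f(L)$ almost surely. Also, $\E[\xi_iL_j]=\one\{i=j\}$, since $\xi_iL_i=T_i$ and $\E[\xi_i]=0$.

Let $\Pi$ be the orthogonal projection onto $V^\perp$ and put $\eta=\E[\xi\mid\Pi L]$, so that $\eta\in I^m$. For nonzero $v\in V$ and bounded measurable $\phi$,
\[
\E[\langle v,\xi\rangle\,\phi(\Pi L)]=-\int_{\R^m}\partial_vf(u)\,\phi(\Pi u)\,du=0,
\]
because on each line parallel to $v$, the factor $\phi(\Pi u)$ is constant and $\partial_vf$ integrates to zero. Applying this to a basis of $V$ shows that $\eta\in V^\perp$ almost surely. Therefore
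\[
\E\langle\eta,L\rangle=\E\langle\eta,\Pi L\rangle=\E\langle\xi,\Pi L\rangle=\operatorname{tr}\Pi=m-\dim V,
\]
while $\E\langle\xi,L\rangle=m$. Now $\xi_i$ is the right endpoint of $I$ when $L_i>0$ and the left endpoint when $L_i<0$, so $(\xi_i-\eta_i)L_i\ge0$. Subtracting gives
\begin{equation}\label{trace}
\E\sum_{i=1}^m|\xi_i-\eta_i|\,|L_i|=\dim V\le d .
\end{equation}
Since $|\xi_i-\eta_i|\le1$, for any $a>0$ we have $|\xi_i-\eta_i|\le|\xi_i-\eta_i||L_i|/a+\one\{|L_i|\le a\}$. Thus $\E\|\xi-\eta\|_1\le d/a+ma/2$. Take $a=\sqrt{2d/m}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:id}}

\begin{proof}
(i) By (\ref{param}) and $\E[Aq]=\E[q]$, the balancing constraint says $c\,\E[W\eta q]=0$. Under it,
\[
\E[YZ/\bar E]=\mu+c\,\E[W\eta(Y-q)]\le\mu+cD .
\]
By (\ref{oracle}), $\eta=\xi$ is feasible and gives equality. So does $\eta=\E[\xi\mid X,Y,Z]$, which is a function of the observed data.

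(ii) The true propensity score $\bar E$ of a compatible law satisfies $\E[Z/\bar E\mid X,U,Y(1)]=1$. It is therefore feasible in (i), with objective value $\E[Y(1)]$. By symmetry, $(\psi_\T,\psi_\Ct)$ lies in the stated rectangle.

For the converse, consider the probability density $g=1+cs$ on $(0,1)$, which equals $\Lambda^{-1}$ below $\tau$ and $\Lambda$ above it. The map $J(u)=\int_u^1g(t)\,dt$ carries the law $g$ to the uniform law. It is affine on each side of $\tau$ and sends $0,\tau,1$ to $1,\tau,0$. So it is its own inverse, and it also carries the uniform law to $g$.

Draw $(X,Z)$ from $P$. Given $(X,Z)$, draw $U$ uniformly if $Z=1$ and from $g$ if $Z=0$. By Bayes' rule, the odds ratio in (\ref{odds}) is $1/g(U)\in[\Lambda^{-1},\Lambda]$. Set
\[
R_1=U,\qquad R_0=J(U),\qquad Y(z)=Q_{R_z}(X,z).
\]
Given $(X,Z)$, the rank $R_z$ is uniform if $Z=z$ and has density $g$ otherwise. Hence $(X,Y(Z),Z)\sim P$. The potential outcomes are functions of $(X,U)$, so the law is compatible. By (\ref{oracle}) in each arm,
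\[
\E[Y(z)]=\E\int_0^1Q_t(X,z)\big\{1+c\,P(Z\ne z\mid X)\,s(t)\big\}\,dt=\mu_z+cD_z^+ .
\]
Using $1-R_z$ instead of $R_z$ in either arm preserves compatibility and, by symmetry, changes that arm's mean to $\mu_z-cD_z^-$. Finally, make these two choices with two coins, independent of each other and of everything else, and append the coins to $U$. The odds ratio is unchanged. As the biases of the coins range over $[0,1]^2$, the pair of means fills the rectangle.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Truncating $\hat e$ to $[\varepsilon/2,1-\varepsilon/2]$ changes nothing with probability tending to one, so assume $0\le\hat W_i\le2/\varepsilon$. Condition \ref{cond:ipw} gives $\max_i|\hat W_i-W_i|\pto0$. By the law of large numbers,
\begin{equation}\label{lln}
\E_n[\hat WS]\pto\E[WS]\quad\text{and}\quad\E_n[\hat AS]\pto\E[AS]\qquad\text{for every integrable }S=S(X,Z,R).
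\end{equation}
We have $\E[A_z]=1$, $\E[W_0]=\E[Z]$ and $\E[ZY]-\E[W_0Y]=\E[Y]-\mu_0$. So if each $\hat D_z^\pm$ in (\ref{forms}) were replaced by $D_z^\pm$, the bounds would converge to the endpoints in Theorem \ref{thm:id}. Increasing any $\hat D_z^\pm$ only widens the intervals. It therefore suffices to show that $\hat D\le D+o_P(1)$ when $\hat q$ is consistent, and that $\hat D\ge D-o_P(1)$ always.

\medskip\noindent\emph{Upper bound.} Every feasible $\eta$ in (\ref{lp}) has $\E_n[\hat W\eta Y]=\E_n[\hat W\eta(Y-\hat q)]$. For consistent $\hat q$, (\ref{lln}) then gives
\[
\hat D\le\E_n[\hat W\rho(Y-\hat q)]\le\E_n[\hat W\rho(Y-q)]+\tfrac2\varepsilon\,\E_n|\hat q-q|=D+o_P(1).
\]

\noindent\emph{Lower bound.} In the cross-fitted case, let $V_k$ be the span of $(\hat W_i)_{i\in\F_k}$ and $(\hat W_i\hat q_i)_{i\in\F_k}$, and put $d=2$. In the linear case, treat the sample as a single fold ($K=1$), let $V_1$ be the span of $(\hat W_i)_i$ and the $p$ vectors $(\hat W_ih_j(X_i))_i$, and put $d=p+1$. In both cases, any $\eta\in I^n$ whose restriction to each $\F_k$ is orthogonal to $V_k$ is feasible in (\ref{lp}). Let $\eta$ be such a vector closest to $(\xi_1,\dots,\xi_n)$ in $\ell^1$, and put $\Delta=\E_n|\xi-\eta|$. As the value of a linear program, $\Delta$ is measurable.

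Condition on all the $(X_i,Z_i)$, the folds, any randomness in the fitting method, and the $R_i$ outside $\F_k$. This fixes $V_k$ and leaves the joint law of $(\xi_i)_{i\in\F_k}$ unchanged. Proposition \ref{prop:balance} in each fold, followed by the Cauchy--Schwarz inequality, gives
\[
\E[\Delta]\le\frac1n\,\E\sum_{k=1}^K\sqrt{2d|\F_k|}\le\sqrt{2dK/n}.
\]
Because $\eta$ is feasible and $|\xi_i-\eta_i|\le1$, for every $M>0$,
\[
\hat D\ge\E_n[\hat W\eta Y]\ge\E_n[\hat W\xi Y]-\tfrac2\varepsilon\Big\{M\Delta+\E_n\big[(|Y|-M)_+\big]\Big\}.
\]
The first term tends to $D$ in probability by (\ref{lln}) and (\ref{oracle}). Take $M=(n/(dK))^{1/4}$, which tends to infinity. The term in braces is nonnegative, with expectation at most $\sqrt2/M+\E[(|Y|-M)_+]\to0$. Hence $\hat D\ge D-o_P(1)$.
\end{proof}

\end{document}
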